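# A Short Proof for the Fréchet Distance Under Translation or Scaling in 1D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blank, Conradi, Driemel, Kolbe, Nusser and Richter showed that the continuous Fréchet distance under translation, and under scaling, between two 1-dimensional curves of complexity $n$ can be computed in $O(n^{8/3}\log^3 n)$ time. We give a short proof of both results. Its core is an exact formula: in one dimension, the continuous Fréchet distance is the bottleneck value of a $(2n-1)\times(2n-1)$ grid with explicit node weights. Under translation or scaling, each weight is a maximum of at most three affine functions of the parameter. The algorithm for the discrete Fréchet distance therefore applies directly. The proof needs no signatures, no separate treatment of the ends of the curves, and no general position assumption.

## 1 Introduction

The Fréchet distance of two curves is the length of the shortest leash that lets a person and a dog traverse one curve each without backtracking. In the discrete version both hop from vertex to vertex, and the distance is the value of a bottleneck path in the matrix of vertex distances. In the continuous version they may also stop inside edges. An algorithm must then remember how far along an edge each of them has been forced to go, and a matrix does not seem able to record this. We show that for 1-dimensional curves, or *time series*, it can.

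**Fréchet distance under translation or scaling.** To compare time series regardless of offset or amplitude, one minimizes the Fréchet distance over all translations or all scalings of one curve. Here a matrix description is especially useful, since its entries can be switched on and off one at a time as the curve is transformed.

**Related work.** Alt and Godau [1] introduced the free-space approach to the continuous Fréchet distance. The problem under transformations was studied in [2, 13, 17], which gave $O(n^5\log n)$ time for time series. Faster algorithms in general dimension appear in [9].

For the discrete distance under translation, Ben Avraham, Kaplan and Sharir [3] maintain reachability in a grid while sweeping over the translations. Bringmann, Künnemann and Nusser [8] speed this up by processing the updates offline, which in one dimension gives $O(n^{8/3}\log^3 n)$ time. See [15] for recent work on dynamic reachability in general planar graphs.

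Blank, Conradi, Driemel, Kolbe, Nusser and Richter [4] obtained the same bound for the continuous distance, and theirs is the only earlier proof we know. It builds on signatures [12] and on a characterization by coupled visiting orders [5, 7]. That characterization leaves out a prefix and a suffix of each curve. These are handled through extreme point sequences, minimal matchers and deadlocks, which must be maintained during the sweep. Under scaling, the signatures change as well.

### 1.1 Our Contributions

We reprove the two main theorems of [4]. The algorithms are deterministic and run on a real RAM.

**Theorem 1.** *Given two time series of complexity $n$, their continuous Fréchet distance under translation can be computed in $O(n^{8/3}\log^3 n)$ time.*

**Theorem 2.** *Given two time series of complexity $n$, their continuous Fréchet distance under scaling can be computed in $O(n^{8/3}\log^3 n)$ time.*

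A single formula (Lemma 7), which we prove from scratch, replaces all the structures listed above. The only algorithmic results we import are offline grid reachability [8] and parametric search [11]. Both are also used in [4] and in the discrete case, and neither concerns continuous curves. The exponent $8/3$ comes from [8], and a faster algorithm for that grid problem would carry over.

### 1.2 Technical Overview

1. We build a grid with one node for each cell, side and corner of the free-space diagram. For a threshold $\delta$, a side may be used if its vertex is within distance $\delta$ of its edge, with one exception. A vertex at the bottom of a fall of more than $2\delta$ may not be paired with an upward edge, and symmetrically for rises and downward edges.
2. The exception ensures that nobody has to backtrack, so every grid path yields a traversal. It also loses nothing. If a traversal uses a forbidden side, an L-shaped detour reaches the first corner of that side, and the grid path can pass diagonally through this corner.
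3. Each node is usable for an interval of translations or scalings. Sweeping over the interval endpoints gives $O(n^2)$ offline updates.

**A note on the origin of the ideas.** Weighting the sides of the diagram by vertex-edge distances goes back to the weak Fréchet algorithm of [1]. The directed version is the VE-Fréchet distance of Har-Peled, Raichel and Robson [14], a relaxation that allows backtracking within edges. The fact that backtracking on a line is caused only by reversals larger than $2\delta$, and the greedy traversal in Lemma 8, are familiar from [6, 7, 12]. Step 3 follows [3, 4, 8]. What is new, as far as we know, is the exception in Step 1 and the detour (Lemma 9) that justifies it.

## 2 Preliminaries

A *time series* of complexity $n\ge 2$ is a function $P\colon[1,n]\to\mathbb R$ that is affine on each interval $[i,i+1]$ with $i$ an integer. Its restriction to $[i,i+1]$ is *edge $i$*. The letters $i,j,k$ always denote integers. We label edge $i$ *up* if $P(i)<P(i+1)$ and *down* if $P(i)>P(i+1)$. A constant edge gets either label, arbitrarily.

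Let $P$ and $Q$ have complexities $n$ and $m$. A *monotone path* is a continuous path in $[1,n]\times[1,m]$ that is non-decreasing in both coordinates. The *Fréchet distance* $d_F(P,Q)$ is the minimum, over monotone paths from $(1,1)$ to $(n,m)$, of the largest value of $|P(x)-Q(y)|$ on the path. The distances *under translation* and *under scaling* are, as in [4],
$$d_F^T(P,Q)=\min_{t\in\mathbb R}d_F(P,Q+t),\qquad d_F^S(P,Q)=\min_{s\ge 0}d_F(P,sQ).$$

### 2.1 Free Space

Fix $\delta\ge0$. A point $(x,y)$ is *free* if $|P(x)-Q(y)|\le\delta$. It is *reachable* if a monotone path of free points leads from $(1,1)$ to it. Thus $d_F(P,Q)\le\delta$ if and only if $(n,m)$ is reachable. On each *cell* $[i,i+1]\times[j,j+1]$ the function $P(x)-Q(y)$ is affine, so the free points of a cell form a convex set.

### 2.2 Grid Reachability and Parametric Search

The directed $N\times N$ grid has an arc from each node to its right, upper and upper-right neighbors.

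**Theorem 3** (Bringmann, Künnemann and Nusser [8]). *Let all nodes of the directed $N\times N$ grid be inactive initially. Suppose we are given in advance a sequence of $U$ updates, each activating or deactivating one node. In total time $O(N^2+UN^{2/3}\log^2N)$ we can determine, for each update, whether afterwards a path of active nodes leads from the lower-left to the upper-right node.*

We use Cole's version of Megiddo's parametric search [16] in the following standard form.

**Theorem 4** (Cole [11]). *Let $\delta^*$ be an unknown real number such that, for any real $r$, we can test in time $D$ whether $\delta^*\le r$. Then in $O((N+D)\log N)$ time we can sort $N$ distinct affine functions into the order that their values have at $\delta^*-\varepsilon$ for all sufficiently small $\varepsilon>0$.*

In this setting, two functions are compared by testing their crossing point, if they have one. A test at $r$ also settles every comparison whose crossing point lies on one side of $r$, as Cole's method requires.

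## 3 The Static Algorithm

We attach two numbers to each vertex. They depend neither on $\delta$ nor on the other curve.

**Definition 5** (fall and rise). For a vertex index $i$ of a time series $P$, let
$$\operatorname{fall}_P(i)=\max\{P(a)-P(i)\;:\;a\in[1,i],\ P\ge P(i)\text{ on }[a,i]\},\qquad \operatorname{rise}_P(i)=\operatorname{fall}_{-P}(i).$$

Both numbers are non-negative. To compute $\operatorname{fall}_P(i)$, scan the vertices backwards from $i$ until one lies below $P(i)$ or the curve ends, and record the highest vertex seen. Hence all falls and rises of $P$ can be found in $O(n^2)$ time.

**Definition 6** (weighted grid). The grid of $P$ and $Q$ has the nodes $(u,v)$ with $u\in\{1,\frac32,2,\dots,n\}$ and $v\in\{1,\frac32,2,\dots,m\}$. An arc adds $\frac12$ to one or both coordinates. The *face* of the node $(u,v)$ is the closed set $[\lfloor u\rfloor,\lceil u\rceil]\times[\lfloor v\rfloor,\lceil v\rceil]$. The nodes have the following weights.

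- a) A *cell node* $(i+\frac12,j+\frac12)$ has weight $0$.
- b) A *corner node* $(i,j)$ has weight $|P(i)-Q(j)|$.
- c) A *side node* $(i,j+\frac12)$ has weight
$$\begin{cases}\max\{\,Q(j)-P(i),\ P(i)-Q(j+1),\ \tfrac12\operatorname{fall}_P(i)\,\}&\text{if edge $j$ of $Q$ is up,}\\[2pt] \max\{\,P(i)-Q(j),\ Q(j+1)-P(i),\ \tfrac12\operatorname{rise}_P(i)\,\}&\text{if edge $j$ of $Q$ is down.}\end{cases}$$
- d) A *side node* $(i+\frac12,j)$ is weighted as in c), with the roles of $(P,i)$ and $(Q,j)$ exchanged.

Given $\delta\ge 0$, a node is *active* if its weight is at most $\delta$. It is *accessible* if a path of active nodes leads from the node $(1,1)$ to it.

For example, $P$ with vertices $0,10,4,14$ and $Q$ with vertices $0,14$ give the weights below. The best path has largest weight $3$, which is $d_F(P,Q)$.
$$\begin{array}{c|ccccccc} v\backslash u&1&\frac32&2&\frac52&3&\frac72&4\\\hline 2&14&4&4&7&10&0&0\\ \frac32&0&0&0&0&3&0&0\\ 1&0&0&10&4&4&4&14\end{array}$$

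**Lemma 7.** *For every $\delta\ge0$, we have $d_F(P,Q)\le\delta$ if and only if the node $(n,m)$ is accessible. Equivalently,*
$$d_F(P,Q)=\min_{\pi}\ \max_{z\in\pi}\ \operatorname{weight}(z),$$
*where $\pi$ ranges over the grid paths from $(1,1)$ to $(n,m)$.*

In particular, the usual dynamic program for the discrete Fréchet distance, run on this grid, computes $d_F(P,Q)$. (Quadratic time for this task was already known [10].)

We prove the two directions of the lemma in turn. The construction is unchanged if we exchange $P$ and $Q$ and transpose the grid, or if we negate both curves and flip all edge labels. So whenever we consider a side node, we may assume that it is $(i,j+\frac12)$ and that edge $j$ of $Q$ is up.

### 3.1 From Grid Paths to Traversals

**Lemma 8.** *The face of every accessible node contains a reachable point.*

*Proof.* We use induction on the sum of the coordinates. If the node $(1,1)$ is active, then the point $(1,1)$ is free and hence reachable. For any other accessible node, fix a path of active nodes leading to it. By induction, the face of its predecessor on the path contains a reachable point $p$.

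The face of a cell node contains the face of its predecessor, and hence $p$. For a corner node $(i,j)$, the point $(i,j)$ is free, lies in a common cell with $p$, and is at least as large as $p$ in both coordinates. By convexity, it is reachable along a segment from $p$.

It remains to treat a side node $(i,j+\frac12)$, where edge $j$ of $Q$ is up. Let $(u,j)$ be the last node on the path with second coordinate $j$. By induction, its face contains a reachable point $(x_0,j)$, and $x_0\le i$. Every integer $k\in(x_0,i]$ is larger than $u$. So the path visits $(k,j+\frac12)$, and this node is active. We draw two conclusions:
$$Q(j)-\delta\le P(x)\le Q(j+1)+\delta\qquad\text{for }x_0\le x\le i,\tag{1}$$
$$P(x)-P(x')\le2\delta\qquad\text{for }x_0\le x\le x'\le i.\tag{2}$$
Inequality (1) holds at $x_0$ because $(x_0,j)$ is free. It holds at the integers in $(x_0,i]$ because their nodes are active, and in between by linearity. If (2) failed, then $P$ would attain its minimum over $[x,i]$ at an integer $k\in(x,i]$. This would give $\operatorname{fall}_P(k)\ge P(x)-P(k)>2\delta$, although $(k,j+\frac12)$ is active.

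Now let the walker on $Q$ advance only when forced to. For $x\in[x_0,i]$ put
$$q(x)=\max\Big\{Q(j),\ \max_{x_0\le a\le x}P(a)-\delta\Big\}.$$
The function $q$ is continuous and non-decreasing, and $q(x_0)=Q(j)$. By (1) we have $q(x)\le Q(j+1)$. By (1) and (2) we have $|P(x)-q(x)|\le\delta$. Matching $P(x)$ to the point of value $q(x)$ on edge $j$ therefore gives a monotone path of free points from $(x_0,j)$ to the face $\{i\}\times[j,j+1]$. (If the edge is constant, we stay at $j$.) ∎

### 3.2 From Traversals to Grid Paths

The next lemma is the key step. It lets us avoid the sides that are inactive only because of a large fall.

**Lemma 9** (detour). *Suppose that edge $j$ of $Q$ is up, that $\operatorname{fall}_P(i)>2\delta$, and that $(i,y)$ is reachable for some $y\in[j,j+1]$. Then $j>1$ and the point $(i,j)$ is reachable.*

*Proof.* Put $h=P(i)+\delta$. By Definition 5, there is an $a<i$ with $P(a)>h+\delta$ and $P\ge h-\delta$ on $[a,i]$. Let $\gamma$ be a monotone path of free points from $(1,1)$ to $(i,y)$, and let $(a,b)$ be a point of $\gamma$.

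We have $Q(b)\ge P(a)-\delta>h$, whereas $Q\le Q(y)\le h$ on $[j,y]$. Hence $b<j$, and in particular $j>1$. By the intermediate value theorem there is a last $y'\in(b,j]$ with $Q(y')=h$, and then $Q\le h$ on $[y',y]$. Let $(x',y')$ be a point of $\gamma$. Since $y'>b$, we have $x'\ge a$.

From $(x',y')$ onwards, $\gamma$ matches values of $P$ that are at least $h-\delta$ with values of $Q$ that are at most $h$. Matched values differ by at most $\delta$, so
$$h-\delta\le P\le h+\delta\ \text{ on }[x',i],\qquad\qquad h-2\delta\le Q\le h\ \text{ on }[y',y].$$
As $Q(y')=h$, the first bound shows that the horizontal segment from $(x',y')$ to $(i,y')$ is free. As $P(i)=h-\delta$, the second shows that the vertical segment from $(i,y')$ to $(i,j)$ is free. Following $\gamma$ to $(x',y')$ and then these two segments, we reach $(i,j)$. ∎

**Lemma 10.** *If the cell $[i,i+1]\times[j,j+1]$ contains a reachable point, then the node $(i+\frac12,j+\frac12)$ is accessible.*

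*Proof.* We use induction on $i+j$. Cell nodes are always active. If $i=j=1$, then the point $(1,1)$ is free, so its node is active and one diagonal arc suffices.

Otherwise, a monotone path of free points from $(1,1)$ enters the cell through its left side with $i>1$, or through its bottom side with $j>1$. By symmetry, assume that it enters at $(i,y)$ with $i>1$, and that edge $j$ of $Q$ is up.

Suppose the side node $(i,j+\frac12)$ is active. The point $(i,y)$ also lies in the cell to the left, so $(i-\frac12,j+\frac12)$ is accessible by induction. Two horizontal arcs lead from there to $(i+\frac12,j+\frac12)$.

Suppose the side node is inactive. Since $(i,y)$ is free and $Q(j)\le Q(y)\le Q(j+1)$, the first two terms of its weight are at most $\delta$. Hence $\operatorname{fall}_P(i)>2\delta$. By Lemma 9, $j>1$ and the point $(i,j)$ is reachable. So the corner node $(i,j)$ is active, and $(i-\frac12,j-\frac12)$ is accessible by induction. Two diagonal arcs lead from there to $(i+\frac12,j+\frac12)$. ∎

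*Proof of Lemma 7.* If the node $(n,m)$ is accessible, then the point $(n,m)$ is reachable by Lemma 8. Conversely, if the point $(n,m)$ is reachable, then its node is active and $(n-\frac12,m-\frac12)$ is accessible by Lemma 10. One diagonal arc completes the path. The formula follows because all weights are non-negative. ∎

## 4 1D Continuous Fréchet Distance Under Translation or Scaling

Let $P$ and $Q$ both have complexity $n$. We treat the two problems together. For translations, let $T=\mathbb R$ and $Q_\tau=Q+\tau$. For scalings, let $T=[0,\infty)$ and $Q_\tau=\tau Q$. We want to compute
$$\delta^*=\min_{\tau\in T}d_F(P,Q_\tau).$$

### 4.1 The $O(n^2)$ Events

The edge labels of $Q$ are valid labels for every $Q_\tau$, including the constant curve $0\cdot Q$, so we keep them fixed. Write $w_z(\tau)$ for the weight of the node $z$ in the grid of $P$ and $Q_\tau$.

**Observation 11.** *On $T$, each $w_z$ is the maximum of at most three affine functions of $\tau$, called its pieces. All pieces can be computed in $O(n^2)$ time.*

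*Proof.* Each vertex $Q_\tau(j)$ is affine in $\tau$. The falls and rises of $Q_\tau$ equal those of $Q$ for translations, and $\tau$ times those of $Q$ for scalings. The claim now follows from Definition 6. ∎

By Lemma 7,
$$\delta^*=\min_\pi\ \min_{\tau\in T}\ \max_{z\in\pi}\ w_z(\tau).\tag{3}$$
The minimum is attained: there are finitely many grid paths $\pi$, and for each of them we minimize a non-negative maximum of finitely many affine functions over $T$.

For a real number $\delta$, let $I_z=\{\tau\in T: w_z(\tau)\le\delta\}$. This is a closed interval, possibly empty or unbounded, and it can be computed in constant time. By (3), $\delta^*\le\delta$ if and only if the intervals $I_z$ along some grid path from $(1,1)$ to $(n,n)$ have a common point. The *events* are the $O(n^2)$ endpoints of the non-empty intervals, where we allow $\pm\infty$.

### 4.2 Solving the Decision Problem

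**Lemma 12.** *For any real $\delta$, we can decide whether $\delta^*\le\delta$ in $O(n^{8/3}\log^2n)$ time.*

*Proof.* Sort the events, placing left endpoints before right endpoints in case of a tie. Start with all nodes inactive. Activate $z$ at the left endpoint of $I_z$, and deactivate it at the right endpoint. We answer yes if, after some update, a path of active nodes leads from $(1,1)$ to $(n,n)$.

Among the nodes that are active at one moment, every left endpoint is at most every right endpoint. Their intervals thus have a common point, so a positive answer is correct. Conversely, suppose that $\tau$ lies in all intervals along some grid path. The left endpoints that are at most $\tau$ and the right endpoints that are less than $\tau$ form a prefix of the sorted order. After this prefix the whole path is active, so we answer yes.

Sorting takes $O(n^2\log n)$ time. All updates are known in advance, so Theorem 3 with $N=2n-1$ and $U=O(n^2)$ gives the bound. ∎

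### 4.3 Solving the Optimization Problem

For each piece $\ell(\tau)=\alpha\tau+\beta$, define an affine function of $\delta$ by
$$g_\ell(\delta)=\begin{cases}(\delta-\beta)/\alpha&\text{if }\alpha\ne0,\\ \delta-\beta&\text{if }\alpha=0.\end{cases}$$
Let $G$ be the set of these functions together with the zero function. It has size $O(n^2)$ and can be listed without duplicates in $O(n^2\log n)$ time.

**Lemma 13.** *Two distinct functions in $G$ agree at $\delta^*$.*

*Proof.* The condition $\ell(\tau)\le\delta$ reads $\tau\le g_\ell(\delta)$ if $\alpha>0$, reads $\tau\ge g_\ell(\delta)$ if $\alpha<0$, and reads $0\le g_\ell(\delta)$ if $\alpha=0$. For scalings we also require $\tau\ge0$. A system of such conditions is solvable exactly when those with $\alpha=0$ hold and every lower bound on $\tau$ is at most every upper bound. By (3), whether $\delta^*\le\delta$ therefore depends only on the outcomes of the comparisons among the values $g(\delta)$, $g\in G$.

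If these values were pairwise distinct at $\delta^*$, all comparisons would have the same outcomes at $\delta^*-\varepsilon$ for small $\varepsilon>0$. This would give $\delta^*\le\delta^*-\varepsilon$, a contradiction. ∎

*Proof of Theorems 1 and 2.* Apply Theorem 4 to $G$, with Lemma 12 as the test. This sorts $G$ at $\delta^*-\varepsilon$. By continuity, the values at $\delta^*$ are non-decreasing in the same order. By Lemma 13, two consecutive functions therefore agree at $\delta^*$.

So $\delta^*$ is one of the $O(n^2)$ crossing points of consecutive functions, namely the smallest one that passes the test. We sort these points and find it by binary search, using $O(\log n)$ further tests. The total time is
$$O\big((n^2+n^{8/3}\log^2n)\log n\big)=O(n^{8/3}\log^3n).\qquad∎$$

## References

[1] H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.* 5:75–91, 1995.

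[2] H. Alt, C. Knauer and C. Wenk. Matching polygonal curves with respect to the Fréchet distance. *STACS*, 2001.

[3] R. Ben Avraham, H. Kaplan and M. Sharir. A faster algorithm for the discrete Fréchet distance under translation. arXiv:1501.03724, 2015.

[4] L. Blank, J. Conradi, A. Driemel, B. Kolbe, A. Nusser and M. Richter. Transforming dogs on the line: On the Fréchet distance under translation or scaling in 1D. arXiv:2501.12821, 2025.

[5] L. Blank and A. Driemel. A faster algorithm for the Fréchet distance in 1D for the imbalanced case. arXiv:2404.18738, 2024.

[6] L. Blank and A. Driemel. Range reporting for time series via rectangle stabbing. arXiv:2401.03762, 2024.

[7] K. Bringmann, A. Driemel, A. Nusser and I. Psarros. Tight bounds for approximate near neighbor searching for time series under the Fréchet distance. *SODA*, 2022.

[8] K. Bringmann, M. Künnemann and A. Nusser. Discrete Fréchet distance under translation: Conditional hardness and an improved algorithm. *ACM Trans. Algorithms* 17(3), 2021. arXiv:1810.10982.

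[9] K. Buchin, M. Buchin, Z. Huang, A. Nusser and S. Wong. Faster Fréchet distance under transformations. arXiv:2501.12814, 2025.

[10] K. Buchin, M. Buchin, R. van Leusden, W. Meulemans and W. Mulzer. Computing the Fréchet distance with a retractable leash. *Discrete Comput. Geom.* 56, 2016.

[11] R. Cole. Slowing down sorting networks to obtain faster sorting algorithms. *J. ACM* 34(1):200–208, 1987.

[12] A. Driemel, A. Krivošija and C. Sohler. Clustering time series under the Fréchet distance. *SODA*, 2016.

[13] A. Efrat, P. Indyk and S. Venkatasubramanian. Pattern matching for sets of segments. *SODA*, 2001.

[14] S. Har-Peled, B. Raichel and E. W. Robson. The Fréchet distance unleashed: Approximating a dog with a frog. arXiv:2407.03101, 2024.

[15] A. Karczmarz and M. Włodarczyk. Breaking two barriers for dynamic planar reachability. arXiv:2610.13473, 2026.

[16] N. Megiddo. Applying parallel computation algorithms in the design of serial algorithms. *J. ACM* 30(4):852–865, 1983.

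[17] C. Wenk. *Shape Matching in Higher Dimensions.* PhD thesis, Freie Universität Berlin, 2002.
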